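# ITERATED OBSTRUCTION THEORY IN MODEL CATEGORIES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Christensen, Dwyer, and Isaksen showed that, in a pointed proper model category, the cofibrations whose lifting problems are decided by one functorial obstruction class are the retracts of principal cofibrations. We classify the cofibrations whose lifting problems are decided by $n$ successive obstructions, for every $n$ and in every model category. They are the retracts of $n$-fold iterated cones formed over the target. No properness, cofibrant source, or zero object is needed, whereas the original description fails if either half of properness is dropped. In the pointed case we also eliminate the retracts: a cofibration with an $n$-stage obstruction theory is weakly equivalent to a composite of $2n$ principal cofibrations. The number $2n$ is best possible for every $n$.

## 1. Introduction

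Let $i$ be a cofibration and $p$ a fibration in a model category $\mathcal C$. Obstruction theory tries to decide whether a commutative square

$$\begin{array}{ccc} A & \longrightarrow & X \\ i \downarrow & & \downarrow p \\ B & \longrightarrow & Y \end{array}$$

has a lift $B\to X$ by examining homotopy classes of maps into the fibre of $p$. Usually several steps are needed. When the first obstruction vanishes, one makes a choice, that choice determines a second obstruction, and so on. For which $i$ can $n$ such steps settle every lifting problem?

Christensen, Dwyer, and Isaksen [6, Theorems 7.1 and 7.2] treated the case $n=1$ for pointed $\mathcal C$. If $\mathcal C$ is proper, their answer is the class generated by the cofibrations with weakly contractible target under cobase change, weak equivalence, and retract. Left properness can be traded for cofibrancy of $A$, and right properness can be traded for a restriction to fibrant $Y$. Iterated obstructions are not considered there.

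We answer the question for all $n$ with none of these hypotheses. A cofibration $i$ has an $n$-stage obstruction theory if and only if $B$ is a retract, under $A$, of an object built from $A$ by acyclic cofibrations and $n$ cone attachments, with the cones lying over the basepoint of $B$ (Theorem 6.1). The objects that are coned off are exactly the objects that can serve as sources of the obstruction classes. The basepoint may be replaced by any map $U\to B$, so $\mathcal C$ need not be pointed.

For pointed proper $\mathcal C$, the condition says that $i$ is a retract of a composite of $n$ principal cofibrations (Theorem 6.3). In general the change of formulation is necessary, even for $n=1$. We exhibit a left proper and a right proper model category, each containing a cofibration with weakly contractible target that has no obstruction theory with any finite number of stages.

Our second result removes the retracts. In any pointed model category, a cofibration with an $n$-stage obstruction theory is weakly equivalent to a composite of $2n$ principal cofibrations (Theorem 7.2). For the inclusion of the basepoint in a connected space, $n+1$ suffice by the theorem of Ganea and Takens [11] [21], and $n+1$ can be needed [20] [15]. No additive bound holds in general. For each $n$ we construct a cofibration of differential graded algebras that requires all $2n$ (Theorem 7.6).

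The iterated cones in these statements come from Lusternik-Schnirelmann theory. For spaces, the category and cone length of a map are studied in [10], [7], and [1], following Ganea [11]. Versions of category in model categories appear in [8], [12], and [22]. The equivalence of conditions (3) and (4) of Theorem 6.1 is familiar in that subject, as are the formal properties in Section 5. Condition (2) is modelled on the ghost lemma for triangulated categories (see [5]), and Proposition 4.4 iterates the main construction of [6]. What is new here is the equivalence with iterated obstruction theories, its validity in all model categories, and the sharp bound $2n$. Ponto [16] has given a different obstruction in model categories, which is complete under hypotheses of Blakers-Massey type.

The paper is arranged as follows. Sections 2 and 3 introduce the category of factorizations of $i$ and the iterated cones in it. Section 4 defines obstruction theories with several stages and compares them with iterated cones. Section 5 treats cobase change, composition, and weak equivalence. The classification is proved in Section 6, and the version without retracts in Section 7. Section 8 contains the two counterexamples and some applications to spaces. All results have duals for fibrations.

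Our reference for model categories is [14]. Model categories have all small limits and colimits and, as in [6], functorial factorizations.

## 2. The Category of Factorizations

Fix a model category $\mathcal C$, a cofibration $i:A\to B$, and a map $U\to B$, called the **base**. Whenever we assume that $\mathcal C$ is pointed, we take $U=*$.

Let $\mathcal D(i)=A\downarrow\mathcal C\downarrow B$ be the category of factorizations $A\to P\to B$ of $i$. Both $\mathcal D(i)$ and $\mathcal C\downarrow U$ inherit model structures from $\mathcal C$. We write $[-,-]$ for maps and $\simeq$ for isomorphism in their homotopy categories. In $\mathcal D(i)$ the object $A$ is initial, and $B$ is terminal and cofibrant. There is a Quillen pair

$$L:\mathcal C\downarrow U\rightleftarrows\mathcal D(i):F,\qquad LW=A\amalg W,\qquad FP=U\times_BP.$$

**Definition 2.1.** A **lifting problem** $\xi$ for $i$ is a commutative square $i\to p$ in which $p:X\to Y$ is a fibration. A map of lifting problems is a square $p\to p'$ compatible with the maps from $i$. We write $X_\xi$ for the fibrant object $B\times_YX$ of $\mathcal D(i)$. The **fibre** of $\xi$ is $F_\xi=FX_\xi=U\times_YX$.

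In the pointed case, $F_\xi$ is the usual fibre of $p$. Every fibrant object of $\mathcal D(i)$ is itself a lifting problem, with $Y=B$.

**Lemma 2.2.** *A lifting problem $\xi$ has a lift if and only if $[B,X_\xi]$ is non-empty.*

*Proof.* A lift is a map $B\to X_\xi$ in $\mathcal D(i)$. The source is cofibrant and the target is fibrant, so every class is represented by such a map. □

**Definition 2.3.** A map in the homotopy category of $\mathcal C\downarrow U$ is **null** if it factors through $U$. A **cone** on a cofibrant object $W$ of $\mathcal C\downarrow U$ is a cofibration $W\to CW$ over $U$ such that $CW\to U$ is a weak equivalence. Given a cofibrant object $P$ of $\mathcal D(i)$ and a map $a:LW\to P$, we write $P\cup_aCW$ for the pushout of $a$ along $LW\to LCW$.

The underlying object of $P\cup_aCW$ is $P\amalg_WCW$, and the cone maps to $B$ through $U$.

**Lemma 2.4.** *Let $X$ be a fibrant object of $\mathcal D(i)$. A class $f\in[P,X]$ extends to $P\cup_aCW$ if and only if the class in $[W,FX]$ adjoint to $fa$ is null.*

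*Proof.* If $f$ extends, then the adjoint class factors through $CW\simeq U$. Conversely, represent $f$ by a map, and let $g:W\to FX$ be adjoint to $fa$. If $g$ is null, then it is homotopic to the restriction of a map $CW\to FX$, because $CW$ is cofibrant and $FX$ is fibrant. By the homotopy extension property, $g$ itself extends to $CW$. The adjoint of this extension and $f$ define a map on the pushout. □

We use the following standard facts, which hold in every model category.

- A pushout of cofibrant objects along a cofibration is a homotopy pushout. In particular, cobase change along a cofibration preserves weak equivalences between cofibrant objects. The dual statements also hold.
- Homotopy pushouts commute with one another.
- Two diagrams of the shape $\cdot\leftarrow\cdot\to\cdot$ that are isomorphic in the homotopy category have weakly equivalent homotopy pushouts. (Represent one by cofibrations between cofibrant objects and the other by fibrant objects. Homotopy extension then realizes the isomorphism by a strict map of diagrams.)
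- The homotopy colimit of a sequence of cofibrant objects is the homotopy coequalizer of the identity and the shift on their coproduct. It is unchanged by passage to a cofinal subsequence.

## 3. Iterated Cones

**Definition 3.1.** Let $W_1,\dots,W_n$ be cofibrant objects of $\mathcal C\downarrow U$. An **$n$-cone** on $W_1,\dots,W_n$ is an object $P_n$ of $\mathcal D(i)$ for which there are maps $a_k:LW_k\to P_{k-1}$ and acyclic cofibrations

$$A\to P_0,\qquad P_{k-1}\cup_{a_k}CW_k\to P_k\quad(1\le k\le n)$$

in $\mathcal D(i)$.

An $n$-cone is cofibrant, and its fibrant replacement is an $n$-cone on the same objects.

**Definition 3.2.** The **category** $\operatorname{cat}(i)$ is the least $n$ such that $B$ is a retract in $\mathcal D(i)$ of an $n$-cone. For pointed $\mathcal C$, the **cone length** $\operatorname{cl}(i)$ is the least $n$ such that $B$ is weakly equivalent in $\mathcal D(i)$ to an $n$-cone. Either number is $\infty$ if there is no such $n$.

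Each condition for $n$ implies the same condition for $n+1$, since one can attach a cone on the initial object. Because $B$ is terminal, any map $B\to P$ makes $B$ a retract of $P$. Hence $\operatorname{cat}(i)\le n$ if and only if $[B,P]$ is non-empty for some $n$-cone $P$. In particular, $\operatorname{cat}(i)\le\operatorname{cl}(i)$.

**Example 3.3.** Let $G_0$ be a fibrant replacement for $A$ in $\mathcal D(i)$. Given $G_{k-1}$, choose a cofibrant replacement $W_k\to FG_{k-1}$, attach a cone along its adjoint, and let $G_k$ be a fibrant replacement for the result. We call $G_n\to B$ the **$n$th Ganea fibration** of $i$. The object $G_n$ is an $n$-cone, and each map $FG_{k-1}\to FG_k$ is null by Lemma 2.4.

**Lemma 3.4.** *If $P$ is weakly equivalent to an $n$-cone, then the homotopy pushout of any diagram $LCW\leftarrow LW\to P$ is weakly equivalent to an $(n+1)$-cone.*

*Proof.* Choose a fibrant $n$-cone $Q\simeq P$. The resulting class in $[LW,Q]$ is represented by a map $a$, and $Q\cup_aCW$ is the required homotopy pushout. □

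We next show that the position of the cones over $B$ is often irrelevant.

**Definition 3.5.** Let $\mathcal C$ be pointed. A **cone extension of length $n$** is a finite composite in $\mathcal C$ of acyclic cofibrations and $n$ cobase changes of cones.

**Lemma 3.6.** *Let $\mathcal C$ be pointed, and suppose that $B$ is fibrant or that $\mathcal C$ is right proper. If $P$ is an object of $\mathcal D(i)$ such that $A\to P$ is a cone extension of length $n$, then $P$ is weakly equivalent in $\mathcal D(i)$ to an $n$-cone.*

*Proof.* By induction it suffices to consider an object $Q\amalg_WV$, where $Q$ is cofibrant and weakly equivalent to an $(n-1)$-cone, $W\to V$ is a cone, and the map $V\to B$ is arbitrary.

Factor $V\to B$ as $V\to\hat V\to B$, and then factor $W\to\hat V$ as $W\to\hat W\to\hat V$. In each case take an acyclic cofibration followed by a fibration. Let $W'$ be a cofibrant replacement for the fibre of $\hat W\to\hat V$. The map $*\to\hat V$ is a weak equivalence, and either $\hat V$ is fibrant or $\mathcal C$ is right proper. So $W'\to\hat W$ is a weak equivalence between cofibrant objects, and $V'=\hat W\amalg_{W'}CW'$ is weakly contractible.

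Map $V'$ to $\hat V$ using the zero map on $CW'$. Then $V\to\hat V\leftarrow V'$ are weak equivalences between cofibrant objects of $W\downarrow\mathcal C\downarrow B$. Therefore

$$Q\amalg_WV\simeq Q\amalg_WV'=(Q\amalg_W\hat W)\cup CW'$$

in $\mathcal D(i)$. Since $Q\amalg_W\hat W\simeq Q$, Lemma 3.4 applies. □

## 4. Obstruction Theory in Stages

**Definition 4.1.** Let $W_1,\dots,W_n$ be cofibrant objects of $\mathcal C\downarrow U$. An **$n$-stage obstruction theory** for $i$ on $W_1,\dots,W_n$ consists of functors $S_0,\dots,S_n$ from lifting problems to sets, together with natural maps

$$S_k(\xi)\to S_{k-1}(\xi),\qquad\alpha_k:S_{k-1}(\xi)\to[W_k,F_\xi]\qquad(1\le k\le n),$$

satisfying the following conditions.

1. $S_0(\xi)$ has one element.
2. An element $x$ of $S_{k-1}(\xi)$ is in the image of $S_k(\xi)$ if and only if $\alpha_k(x)$ is null.
3. $\xi$ has a lift if and only if $S_n(\xi)$ is non-empty.

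One should think of $S_k(\xi)$ as the set of ways to get past the first $k$ obstructions. We do not assume that its elements are partial lifts, or that $S_k$ is representable or homotopy invariant. Cofibrancy of the $W_k$ is only a normalization.

*Remark* 4.2. For pointed $\mathcal C$, an obstruction theory in the sense of [6, Definition 4.1] is a natural class $\alpha\in[W,F_\xi]$ that is null exactly when $\xi$ has a lift. A one-stage theory provides such a class. Conversely, given $\alpha$, let $S_1(\xi)$ be a point if $\alpha$ is null and empty otherwise. So the same cofibrations have theories of the two kinds.

**Proposition 4.3.** *If $B$ is a retract of an $n$-cone on $W_1,\dots,W_n$, then $i$ has an $n$-stage obstruction theory on $W_1,\dots,W_n$.*

*Proof.* In the notation of Definition 3.1, put $S_k(\xi)=[P_k,X_\xi]$, and let $\alpha_k(x)$ be adjoint to $xa_k$. These are natural in $\xi$. Condition (1) holds because $P_0$ is weakly equivalent to the initial object. Condition (2) is Lemma 2.4. There are maps $B\to P_n\to B$, so condition (3) follows from Lemma 2.2. □

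**Proposition 4.4.** *If $i$ has an $n$-stage obstruction theory on $W_1,\dots,W_n$, then $B$ is a retract of an $n$-cone on $W_1,\dots,W_n$. It is enough for the theory to be defined on the fibrant objects of $\mathcal D(i)$.*

*Proof.* We construct fibrant $k$-cones $P_k$ together with elements $x_k\in S_k(P_k)$. Let $P_0$ be a fibrant replacement for $A$, and let $x_0$ be the unique element.

Given $x_{k-1}$, represent $\alpha_k(x_{k-1})$ by a map $W_k\to FP_{k-1}$, with adjoint $a_k$. Let $P_k$ be a fibrant replacement for $P_{k-1}\cup_{a_k}CW_k$, and let $x'$ be the image of $x_{k-1}$ in $S_{k-1}(P_k)$. By naturality, $\alpha_k(x')$ is the composite $W_k\to FP_{k-1}\to FP_k$. This factors through $CW_k$, so $x'$ comes from some $x_k\in S_k(P_k)$.

Since $S_n(P_n)$ is non-empty, there is a map $B\to P_n$ in $\mathcal D(i)$. □

Following [6], a **fibrant** $n$-stage obstruction theory is one that is defined only on the lifting problems with $Y$ fibrant. This notion reduces to the previous one. Let $B\to B^f$ be an acyclic cofibration with fibrant target, and let $i^f:A\to B^f$ be the composite.

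**Proposition 4.5.** *Let $\mathcal C$ be pointed. Then $i$ has a fibrant $n$-stage obstruction theory if and only if $i^f$ has an $n$-stage obstruction theory.*

*Proof.* Because $B\to B^f$ is an acyclic cofibration, a lifting problem for $i^f$ has a lift if and only if its restriction to $i$ does. Thus a fibrant theory for $i$ gives a theory on the fibrant objects of $\mathcal D(i^f)$. Propositions 4.4 and 4.3 then give a theory for $i^f$.

Conversely, let $\xi:i\to p$ be a lifting problem with $Y$ fibrant. Let $Y'$ be the functorial fibrant replacement for $Y\amalg_BB^f$. Factor $X\to Y'$ functorially into an acyclic cofibration and a fibration $p'$. This gives a lifting problem $\xi':i^f\to p'$, functorial in $\xi$.

The map $p\to p'$ is a levelwise weak equivalence between fibrations with fibrant targets. Such a map induces a weak equivalence of fibres [6, Lemma 2.3], and $i\to p$ has a lift if and only if $i\to p\to p'$ does [6, Proposition 3.2]. So $\xi\mapsto S_k(\xi')$ turns a theory for $i^f$ into a fibrant theory for $i$. □

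## 5. Comparing Cofibrations

In this section $\mathcal C$ is pointed. Let $i':A'\to B'$ be another cofibration. A square $u:i\to i'$ induces a Quillen pair

$$u_!:\mathcal D(i)\rightleftarrows\mathcal D(i'):u^*,\qquad u_!P=A'\amalg_AP,\qquad u^*X=B\times_{B'}X.$$

Since $u_!L\cong L$, the functor $u_!$ preserves $n$-cones.

**Proposition 5.1.** *Neither $\operatorname{cat}$ nor $\operatorname{cl}$ increases under cobase change, and both are subadditive under composition. If $i'$ is a retract of $i$, then $\operatorname{cat}(i')\le\operatorname{cat}(i)$.*

*Proof.* If $u$ is a pushout square, then $u_!B=B'$. This gives the first claim, since $u_!$ preserves retracts and weak equivalences between cofibrant objects. If $u$ is a retraction, then $B'\to B\to u_!B$ is a map in $\mathcal D(i')$, which gives the last claim.

Now let $j:B\to E$ be a cofibration. Suppose given maps $B\to Q$ and $E\to P$, where $Q$ is an $m$-cone in $\mathcal D(i)$ and $P$ is an $n$-cone in $\mathcal D(j)$. Then $Q\amalg_BP$ is an $(m+n)$-cone in $\mathcal D(ji)$ that receives a map from $E$. If instead $B\simeq Q$ and $E\simeq P$, then $n$ applications of Lemma 3.4 in $\mathcal D(ji)$ show that $P$, and hence $E$, is weakly equivalent to an $(m+n)$-cone. □

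**Proposition 5.2.** *Let $i$ and $i'$ be weakly equivalent cofibrations. Suppose that their sources are cofibrant or that $\mathcal C$ is left proper. Suppose also that their targets are fibrant or that $\mathcal C$ is right proper. Then $\operatorname{cat}(i)=\operatorname{cat}(i')$ and $\operatorname{cl}(i)=\operatorname{cl}(i')$.*

*Proof.* As in [6, Proposition 6.3], take a cofibrant replacement $\tilde\imath$ for $i$ and a fibrant replacement $j$ for $i'$ in the projective model structure on arrows. We obtain levelwise weak equivalences $i\leftarrow\tilde\imath\to j\leftarrow i'$ between cofibrations that all satisfy the hypotheses. So we may assume that there is a levelwise weak equivalence $u:i\to i'$.

The hypotheses make $P\to u_!P$ a weak equivalence in $\mathcal C$ for cofibrant $P$, and $u^*X\to X$ a weak equivalence for fibrant $X$. By the two-out-of-three axiom, $u_!$ is a Quillen equivalence (compare [17]) and $u_!B\simeq B'$.

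It remains to show that each $n$-cone $P'_n$ in $\mathcal D(i')$ is weakly equivalent to $u_!P_n$ for some $n$-cone $P_n$. This is clear for $n=0$. Suppose that $P'_{n-1}\simeq u_!P_{n-1}$, with $P_{n-1}$ fibrant. Since $u_!$ induces an equivalence of homotopy categories, the last attaching class comes from a map $a:LW_n\to P_{n-1}$. Then $u_!(P_{n-1}\cup_aCW_n)\simeq P'_n$. □

As in [6, Remark 7.3], the **principal cofibrations** are those generated by the cofibrations with weakly contractible target under weak equivalence and cobase change.

**Corollary 5.3.** *Let $n\ge1$. Every cone extension of length $n$ is a composite of $n$ principal cofibrations. Hence, if $\operatorname{cl}(i)\le n$, then $i$ is weakly equivalent to such a composite. The converse of the last statement holds when $\mathcal C$ is proper.*

*Proof.* Composing with an acyclic cofibration on either side does not change the weak equivalence class of a cofibration. This proves the first two claims.

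Let $\mathcal C$ be proper. A cofibration with weakly contractible target is weakly equivalent to a cone, and a cone has cone length at most one by Lemma 3.6. Now apply Propositions 5.1 and 5.2. □

## 6. Classification of Cofibrations with Iterated Obstruction Theories

**Theorem 6.1.** *Let $i:A\to B$ be any cofibration in any model category, let $U\to B$ be any base, and let $n\ge0$. The following are equivalent.*

1. *$i$ has an $n$-stage obstruction theory.*
2. *Whenever $\xi_0\to\cdots\to\xi_n$ are maps of lifting problems for $i$, each null on fibres, $\xi_n$ has a lift.*
3. *The Ganea fibration $G_n\to B$ has a section under $A$.*
4. *$B$ is a retract of an $n$-cone; that is, $\operatorname{cat}(i)\le n$.*

*Moreover, $i$ has an obstruction theory on given objects $W_1,\dots,W_n$ if and only if $B$ is a retract of an $n$-cone on the same objects.*

*Proof.* Assume (1). We show by induction that $S_k(\xi_k)$ is non-empty, which is clear for $k=0$. Let $x$ be in $S_{k-1}(\xi_{k-1})$, with image $x'$ in $S_{k-1}(\xi_k)$. The class $\alpha_k(x')$ factors through the null map $F_{\xi_{k-1}}\to F_{\xi_k}$, so $x'$ comes from $S_k(\xi_k)$. The case $k=n$ gives (2).

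Applying (2) to $G_0\to\cdots\to G_n$ gives (3). Condition (3) implies (4) because $G_n$ is an $n$-cone, and (4) implies (1) by Proposition 4.3. The last assertion combines Propositions 4.3 and 4.4. □

*Remark* 6.2. Suppose that $\mathcal C$ is pointed. One could replace $[W_k,-]$ in Definition 4.1 by any functor from the homotopy category to pointed sets that takes $*$ to a point. The proof that (1) implies (2) is unchanged, so no further cofibrations would acquire obstruction theories.

**Theorem 6.3.** *Let $\mathcal C$ be pointed, let $i:A\to B$ be any cofibration, and let $n\ge1$.*

1. *If $B$ is fibrant or $\mathcal C$ is right proper, then $i$ has an $n$-stage obstruction theory if and only if it is a retract of a cone extension of length $n$.*
2. *In general, $i$ has a fibrant $n$-stage obstruction theory if and only if $i^f$ is a retract of a cone extension of length $n$.*
3. *If $\mathcal C$ is proper, then $i$ has an $n$-stage obstruction theory if and only if it is a retract of a composite of $n$ principal cofibrations. This class is closed under retract, cobase change, and weak equivalence.*

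The case $n=1$ of (3) is the classification in [6] for proper categories. Unlike the results there, (1) and (2) require neither left properness nor a cofibrant source.

*Proof.* Necessity in (1) follows from Theorem 6.1. Conversely, let $u:j\to i$ be a retraction, where $j:A'\to P$ is a cone extension of length $n$. Then $A\to u_!P$ is also a cone extension of length $n$, and $B\to P\to u_!P$ is a map in $\mathcal D(i)$. Lemma 3.6 gives $\operatorname{cat}(i)\le n$.

Part (2) follows from (1) and Proposition 4.5. Part (3) follows from Theorem 6.1, Corollary 5.3, and Propositions 5.1 and 5.2. □

## 7. Classification without Retracts

In this section $\mathcal C$ is pointed. We recover a retract from the telescope of its idempotent, as in [3]. To count the cones in the telescope, we adapt the proof of the homotopy pushout mapping theorem of Arkowitz, Stanley, and Strom [1, Section 3].

**Lemma 7.1.** *Let $Q$ be an $n$-cone, and let $f,g:Q\to Q$ be maps in $\mathcal D(i)$. Then the homotopy coequalizer of $f$ and $g$ is weakly equivalent to a $2n$-cone.*

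*Proof.* For each term $Q'$ of the sequence of cofibrations

$$A\to Q_0\to Q_0\cup CW_1\to Q_1\to\cdots\to Q_n=Q,$$

put $Z(Q')=Q\amalg_{Q'}Q$. Then $Z(A)$ is the coproduct of two copies of $Q$ in $\mathcal D(i)$, and $Z(A)\to Z(Q)=Q$ is the fold map. Factor $(f,g):Z(A)\to Q$ into a cofibration $Z(A)\to T$ and a weak equivalence, and put

$$T(Q')=Z(Q')\amalg_{Z(A)}T.$$

All these pushouts are homotopy pushouts. Hence $T(Q)$ is the homotopy coequalizer, and $T(-)$ takes the acyclic cofibrations of Definition 3.1 to weak equivalences. Also $T(A)\simeq Q$.

Consider a step $Q''=Q'\cup CW$. Put $\Sigma W=CW\amalg_WCW$, and form the diagram

$$\begin{array}{ccccc} L\Sigma W&\longrightarrow&Z(Q')&\longrightarrow&T(Q')\\ \downarrow&&\downarrow&&\downarrow\\ LCW&\longrightarrow&Z(Q'')&\longrightarrow&T(Q''). \end{array}$$

The left square is obtained by taking the homotopy pushout of each corner of

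$$\begin{array}{ccc} (LCW\leftarrow LW\to LCW)&\longrightarrow&(Q\leftarrow Q'\to Q)\\ \downarrow&&\downarrow\\ (LCW\leftarrow LCW\to LCW)&\longrightarrow&(Q\leftarrow Q''\to Q). \end{array}$$

The four middle terms form a homotopy pushout square. So do the four left terms and the four right terms, whose vertical maps are identities. Therefore the left square of the first diagram is a homotopy pushout. The right square is one too, being a pushout along the cofibration $Z(Q')\to T(Q')$.

The fold map $\Sigma W\to CW$ factors as a cone followed by a weak equivalence. By Lemma 3.4, if $T(Q')$ is weakly equivalent to an $m$-cone, then $T(Q'')$ is weakly equivalent to an $(m+1)$-cone. We begin with $m=n$, and there are $n$ such steps. □

**Theorem 7.2.** *Every cofibration $i$ in a pointed model category satisfies*

$$\operatorname{cat}(i)\le\operatorname{cl}(i)\le2\operatorname{cat}(i).$$

*Thus, for $n\ge1$, a cofibration with an $n$-stage obstruction theory is weakly equivalent to a composite of $2n$ principal cofibrations.*

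*Proof.* Let $s:B\to P$ be a map to an $n$-cone on $W_1,\dots,W_n$, and let $r:P\to B$ be the structure map. Let $Q$ be the coproduct in $\mathcal D(i)$ of countably many copies of $P$. Coproducts of acyclic cofibrations are acyclic cofibrations. In particular, since $\mathcal C$ is pointed, coproducts of cones are cones. So $Q$ is an $n$-cone on $\bigvee W_1,\dots,\bigvee W_n$.

The homotopy colimit of

$$P\xrightarrow{sr}P\xrightarrow{sr}P\longrightarrow\cdots$$

is the homotopy coequalizer of two self-maps of $Q$, so it is weakly equivalent to a $2n$-cone by Lemma 7.1. This sequence is cofinal in $P\to B\to P\to B\to\cdots$, and so is the constant sequence at $B$. Hence the homotopy colimit is weakly equivalent to $B$.

The last claim follows from Theorem 6.1 and Corollary 5.3. □

**Corollary 7.3.** *In a pointed proper model category, a cofibration has an obstruction theory with finitely many stages if and only if it is weakly equivalent to a finite composite of principal cofibrations.*

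*Proof.* Combine Theorems 6.1 and 7.2 with Corollary 5.3. □

**7.1. Sharpness.** Fix $n\ge1$. Let $R$ be the free associative graded $\mathbb Q[t]$-algebra on one generator $h$, where $t$ is central of degree $0$ and $h$ has degree $1$. Give $R$ the $\mathbb Q[t]$-linear differential with $dh=t^n$. Then

$$d(h^{2j})=0,\qquad d(h^{2j+1})=t^nh^{2j}.$$

So $H_0R=\mathbb Q[t]/t^n$, and $R$ has no homology in odd degrees. Modules will be left differential graded modules. Say that an $R$-module is **$N$-torsion** if it is isomorphic in the derived category to a module $M$ with $t^NM=0$.

**Lemma 7.4.** *In the derived category of $R$, the cone of a map from a $b$-torsion module to an $a$-torsion module is $(a+b)$-torsion.*

*Proof.* Let the map go from $M$ to $M'$, where $t^bM=0$ and $t^aM'=0$. Choose a surjective quasi-isomorphism $P\to M$ with $P$ semifree, and represent the map by $\phi:P\to M'$. The kernel $J$ of $P\to M$ is acyclic and contains $t^bP$. Since $t$ acts injectively on $P$, the submodule $t^aJ\cong J$ is acyclic. The map $\phi$ factors through $P/t^aJ$, which is quasi-isomorphic to $P$ and is killed by $t^{a+b}$. The mapping cone of $P/t^aJ\to M'$ is then killed by $t^{a+b}$. □

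**Lemma 7.5.** *If $R$ is $N$-torsion as a module over itself, then $N\ge2n$.*

The elements $h_j$ in the proof form a system of higher homotopies in the sense of Shamash [19] and Eisenbud [9].

*Proof.* There is a module $M$ with $t^NM=0$ and a cycle $x_0\in M_0$ such that $r\mapsto rx_0$ is a quasi-isomorphism $R\to M$. Considering $H_0$ shows that $N\ge n$. Put $h_1=t^{N-n}h$, so that $dh_1=t^N$. We construct $h_j\in R_{2j-1}$ and $x_j\in M_{2j}$ such that

$$dh_j=\sum_{a=1}^{j-1}h_ah_{j-a}\quad(j\ge2),\qquad dx_j=\sum_{a=1}^{j}h_ax_{j-a}\quad(j\ge1).$$

The element $h_1x_0$ is a cycle of odd degree, so $x_1$ exists. For $j\ge2$, put

$$\rho=\sum_{a=1}^{j-1}h_ah_{j-a},\qquad y=\sum_{a=1}^{j-1}h_ax_{j-a}.$$

With $a$ and $b$ ranging over positive integers, the Leibniz rule gives

$$dy=t^Nx_{j-1}+\sum_{a+b<j}h_ah_bx_{j-a-b}-\sum_{a+b\le j}h_ah_bx_{j-a-b}=-\rho x_0.$$

Now $\rho$ is a cycle because it has even degree, and its image in $M$ is a boundary. So $\rho=dh_j$ for some $h_j$. Then $y+h_jx_0$ is a cycle of odd degree, so it equals $dx_j$ for some $x_j$. This completes the construction.

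Write $h_j=\phi_jh^{2j-1}$ with $\phi_j\in\mathbb Q[t]$. Then $\phi_1=t^{N-n}$, and $t^n\phi_j=\sum_{a=1}^{j-1}\phi_a\phi_{j-a}$ for $j\ge2$. By induction,

$$\phi_j=c_j\,t^{\,jN-(2j-1)n},$$

where $c_1=1$ and $c_j=\sum_{a=1}^{j-1}c_ac_{j-a}$. These are the Catalan numbers, and they are positive. Since $\phi_j$ is a polynomial, $N\ge(2-1/j)n$ for every $j$. □

Now let $\mathcal C$ be the category of $\mathbb Z$-graded associative differential graded $\mathbb Q$-algebras, with no units required or preserved. It is a pointed model category whose weak equivalences are the quasi-isomorphisms and whose fibrations are the surjections [13]. It is right proper because every object is fibrant. It is left proper because it is equivalent to the category of augmented unital algebras, and unital differential graded algebras over a field form a left proper model category [2].

**Theorem 7.6.** *For every $n\ge1$, there is a cofibration $i$ in $\mathcal C$ with $\operatorname{cat}(i)=n$ and $\operatorname{cl}(i)=2n$. Thus $i$ has an $n$-stage obstruction theory but is not weakly equivalent to a composite of fewer than $2n$ principal cofibrations.*

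*Proof.* Let $K_m$ be the $R$-module that is free on generators $a_1,\dots,a_m$ of degree $0$ and $b_1,\dots,b_m$ of degree $1$, with

$$da_k=0,\qquad db_k=ta_k-a_{k-1}\qquad(a_0=0).$$

Put $K=K_1$. Then $K$ is quasi-isomorphic to $R/tR$, and $K_m/K_{m-1}\cong K$. The element

$$z=b_1+tb_2+\cdots+t^{n-1}b_n-ha_n$$

is a cycle in $K_n$. The generators other than $b_1$ span a differential graded submodule complementary to $Rz$. So the shift $\Sigma R\cong Rz$ is a direct summand of $K_n$.

Let $A=\operatorname{End}_R(K)^{\mathrm{op}}$, so that $K$ is an $R$-$A$-bimodule, and put $Y=\operatorname{Hom}_R(K,\Sigma R)$. As a graded $R$-module, $K$ is free of rank two, so evaluation is an isomorphism $K\otimes_AY\cong\Sigma R$. Regard $A$ as an object of $\mathcal C$, and let $A^+$ be the result of adjoining a new unit. The forgetful functor from $A\downarrow\mathcal C$ to $A^+$-modules has a left adjoint $A\langle-\rangle$. Define

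$$i:A\longrightarrow B=A\langle Y\rangle.$$

We first show that $i$ is a cofibration with $\operatorname{cat}(i)\le n$. The module $\operatorname{Hom}_R(K,K_n)$ is filtered by $n$ copies of $A$. So it has an $A$-basis $y_1,\dots,y_n$ with $dy_k\in\sum_{j<k}Ay_j$. Let $Y'$ be the free $A^+$-module on the same generators, with the same formulas for $d$. The old unit $e$ of $A$ is a central idempotent cycle in $A^+$, and $eY'\cong\operatorname{Hom}_R(K,K_n)$. Hence $Y$ is a summand of $Y'$, and $i$ is a retract of $A\to A\langle Y'\rangle$.

The latter map freely adjoins $y_1,\dots,y_n$ in turn. Each step is a cobase change of a map of free non-unital algebras $\langle x\rangle\to\langle x,y\rangle$ with $dy=x$, and such a map is a cone. Theorem 6.3(1) gives $\operatorname{cat}(i)\le n$.

We now bound the cone length from below. For an $R$-module $M$, form the square-zero extension $A\ltimes\operatorname{Hom}_R(K,M)$, with $A$ acting by zero on the right of the second summand. This defines a functor from $R$-modules, with the projective model structure, to $A\downarrow\mathcal C\downarrow A$. It preserves surjections and quasi-isomorphisms. Its left adjoint is

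$$P\longmapsto K\otimes_{A^+}(I/IP),\qquad I=\ker(P\to A).$$

The zero map $Y\to A$ gives a retraction $B\to A$, and hence a left Quillen functor $\mathcal D(i)\to A\downarrow\mathcal C\downarrow A$. Let $\Theta$ be the composite left Quillen functor from $\mathcal D(i)$ to $R$-modules.

A map from $B$ to the square-zero extension, over and under $A$, is an $A^+$-module map $Y\to\operatorname{Hom}_R(K,M)$. Such a map from $LW$ is a chain map $W/W^2\to\operatorname{Hom}_R(K,M)$. Therefore

$$\Theta(A)=0,\qquad\Theta(B)\cong\Sigma R,\qquad\Theta(LW)\cong K\otimes_{\mathbb Q}W/W^2.$$

In particular, $\Theta(LW)$ is $1$-torsion. Also $\Theta(LCW)$ is acyclic, since $A\to LCW$ is an acyclic cofibration.

Suppose that $B$ is weakly equivalent to an $N$-cone $P_N$. Then $\Theta(P_0)$ is acyclic, and $\Theta(P_k)$ is a cone of the map $\Theta(LW_k)\to\Theta(P_{k-1})$ in the derived category. By Lemma 7.4, $\Theta(P_N)\simeq\Sigma R$ is $N$-torsion. Lemma 7.5 gives $N\ge2n$.

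With Theorem 7.2, we have $2n\le\operatorname{cl}(i)\le2\operatorname{cat}(i)\le2n$, so equality holds throughout. The last claim follows from Theorem 6.1 and Corollary 5.3. □

## 8. Examples and Applications

**8.1. Failure of Properness.** In a pointed proper model category, every cofibration with weakly contractible target has a one-stage obstruction theory. Both halves of properness are needed for this.

**Example 8.1.** Let $\mathcal C$ be the category of pairs $(X,X')$ of pointed sets, with $X'\subseteq X$. Call every map a cofibration. Call $(X,X')\to(Y,Y')$ a weak equivalence if $X/X'\to Y/Y'$ is bijective, and a fibration if $X'\to Y'$ is bijective.

These classes form a model structure. The weak equivalences are the maps that restrict to bijections $X\setminus X'\to Y\setminus Y'$, so the acyclic fibrations are the isomorphisms. Every map factors functorially through $(X\amalg_{X'}Y',Y')$ as a weak equivalence followed by a fibration. To lift a weak equivalence $(A,A')\to(B,B')$ against a fibration, use $B'\to Y'\cong X'$ on $B'$, and use $B\setminus B'\cong A\setminus A'\to X$ elsewhere. Every object is cofibrant, so $\mathcal C$ is left proper.

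Let $S=\{*,y\}$. The cofibration $i:(S,*)\to(S,S)$ has cofibrant source and weakly contractible target. Consider the square

$$\begin{array}{ccc} (S,*)&\longrightarrow&(S\cup\{z\},S)\\ i\downarrow&&\downarrow p\\ (S,S)&\xrightarrow{=}&(S,S), \end{array}$$

where the top map sends $y$ to $z$, and $p$ is the identity on $S$ and sends $z$ to $y$. A lift would send $y$ both to $z$ and into $S$, so none exists. But $p$ is a fibration with fibre $*$, so the identity of this lifting problem is null on fibres. By Theorem 6.1(2), $i$ has no $n$-stage obstruction theory for any $n$.

**Example 8.2.** Fix a prime $q$, and let $\mathcal C$ be the category of abelian groups. Call every map a fibration, and call a map a weak equivalence if $\operatorname{Hom}(\mathbb Z/q,-)$ takes it to an isomorphism. The weak equivalences are exactly the maps with the right lifting property with respect to $0\to\mathbb Z/q$ and $\mathbb Z/q\to0$. Let these two maps generate the cofibrations. An acyclic cofibration lifts against itself and so is an isomorphism. Together with the small object argument, this verifies the model category axioms. Every object is fibrant, so $\mathcal C$ is right proper.

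The cofibrant objects are the $\mathbb F_q$-vector spaces, and the cone on such an object is its map to $0$. Attaching a cone therefore means dividing by a subgroup that is killed by $q$.

For $1\le m\le\infty$, the map $\mathbb Z/q^m\to0$ is a possibly infinite composite of cobase changes of $\mathbb Z/q\to0$. So it is a cofibration with weakly contractible target. Its target is a retract of an $n$-cone under $\mathbb Z/q^m$ exactly when $n$ such divisions can kill $\mathbb Z/q^m$. By Theorem 6.1, it has an $n$-stage obstruction theory if and only if $n\ge m$.

**8.2. Spaces.** Let $B$ be a connected pointed simplicial set. The fibrations $G_n\to B$ associated to $*\to B$ are Ganea's, and $G_n\to B$ has a section exactly when the normalized Lusternik-Schnirelmann category of $B$ is at most $n$ [11]. So this category is the least number of stages in an obstruction theory for $*\to B$. For example, $*\to\mathbb RP^n$ needs exactly $n$ stages, and no finite number suffices for $\mathbb RP^\infty$. This sharpens [6, Corollary 7.5], which rules out one stage when $n\ge2$.

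In unpointed simplicial sets, take $i:\emptyset\to B$ and any base $U\to B$. Then $G_n$ is the $n$-fold homotopy fibrewise join of $U$ over $B$. By a theorem of Schwarz [18], it has a section exactly when $|B|$ is covered by $n$ open sets over which $|U|\to|B|$ has homotopy sections. The least number of stages is therefore the Schwarz genus of the base. In particular, $\emptyset\to\Delta^0$ with base $\Delta^0$ has a one-stage theory, although it falls outside the pointed theory of [6, Section 8.1].

**8.3. Nilpotent Fibrations.** An **$n$-stage co-obstruction theory** for a fibration in a pointed model category is an $n$-stage obstruction theory in the opposite category. Its obstructions are homotopy classes out of the cofibre of $i$, as in the classical theory with untwisted coefficients. We can now say exactly when a classical Moore-Postnikov problem admits a finite theory of this kind.

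**Theorem 8.3.** *Let $p:X\to Y$ be a fibration of connected pointed Kan complexes. Suppose that its fibre $F$ is simply connected and has finitely many non-zero homotopy groups. Let $I$ be the augmentation ideal of $\mathbb Z[\pi_1X]$, and let $c_m$ be the least $c\ge0$ with $I^c\pi_mF=0$, or $\infty$ if there is none. Then the least number $n$ of stages in a co-obstruction theory for $p$ satisfies*

$$\max_mc_m\le n\le\sum_mc_m.$$

*In particular, $n$ is finite if and only if $p$ is nilpotent. If $F$ is a $K(\pi,m)$, then $n=c_m$.*

*Proof.* We may assume that $p$ is not acyclic, since otherwise all these numbers are zero. Suppose that every $c_m$ is finite. The Moore-Postnikov tower of $p$ can then be refined to a tower of principal fibrations with fibres $K(I^k\pi_mF/I^{k+1}\pi_mF,m)$ for $0\le k<c_m$ [4, II.4]. The dual of Theorem 6.3(3) gives the upper bound.

For any fibration $E\to E'$, the group $\pi_1E$ acts naturally on the homotopy groups of the fibre. The action is trivial when $E$ is weakly contractible, and triviality is preserved by base change and weak equivalence. So it is trivial for every principal fibration. For a composite $E\to E'\to E''$, the exact sequence relating the homotopy groups of the three fibres is $\pi_1E$-equivariant.

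It follows that, for a composite of $n$ principal fibrations, the $n$th power of the augmentation ideal kills $\pi_m$ of the fibre for every $m\ge2$. This property passes to retracts. The dual of Theorem 6.3(3) now gives the lower bound. □

## References

[1] M. Arkowitz, D. Stanley, and J. Strom, *The cone length and category of maps: pushouts, products and fibrations*, arXiv:math/0406037.

[2] M. A. Batanin and C. Berger, *Homotopy theory for algebras over polynomial monads*, Theory Appl. Categ. **32** (2017).

[3] M. Bökstedt and A. Neeman, *Homotopy limits in triangulated categories*, Compositio Math. **86** (1993).

[4] A. K. Bousfield and D. M. Kan, *Homotopy limits, completions and localizations*, Lecture Notes in Math. 304, Springer, 1972.

[5] J. D. Christensen, *Ideals in triangulated categories: phantoms, ghosts and skeleta*, Adv. Math. **136** (1998).

[6] J. D. Christensen, W. G. Dwyer, and D. C. Isaksen, *Obstruction theory in model categories*, Adv. Math. **181** (2004); arXiv:math/0109170.

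[7] O. Cornea, *Some properties of the relative Lusternik-Schnirelmann category*, in Stable and unstable homotopy (Toronto, 1996), Fields Inst. Commun. 19, 1998.

[8] J.-P. Doeraene, *L.S.-category in a model category*, J. Pure Appl. Algebra **84** (1993).

[9] D. Eisenbud, *Homological algebra on a complete intersection, with an application to group representations*, Trans. Amer. Math. Soc. **260** (1980).

[10] E. Fadell and S. Husseini, *Relative category, products and coproducts*, Rend. Sem. Mat. Fis. Milano **64** (1994).

[11] T. Ganea, *Lusternik-Schnirelmann category and strong category*, Illinois J. Math. **11** (1967).

[12] J. M. García-Calcines and P. R. García-Díaz, *Inductive Lusternik-Schnirelmann category in a model category*, arXiv:math/0612619.

[13] V. Hinich, *Homological algebra of homotopy algebras*, Comm. Algebra **25** (1997).

[14] P. S. Hirschhorn, *Model categories and their localizations*, Math. Surveys Monogr. 99, Amer. Math. Soc., 2003.

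[15] P.-E. Parent and D. Tanré, *Cone length and Lusternik-Schnirelmann category in rational homotopy*, arXiv:2510.12671.

[16] K. Ponto, *Obstruction theory in a model category and Klein and Williams' intersection invariants*, arXiv:2007.13702.

[17] C. Rezk, *Every homotopy theory of simplicial algebras admits a proper model*, Topology Appl. **119** (2002).

[18] A. S. Schwarz, *The genus of a fiber space*, Amer. Math. Soc. Transl. (2) **55** (1966).

[19] J. Shamash, *The Poincaré series of a local ring*, J. Algebra **12** (1969).

[20] D. Stanley, *Spaces with Lusternik-Schnirelmann category $n$ and cone length $n+1$*, Topology **39** (2000).

[21] F. Takens, *The Lusternik-Schnirelman categories of a product space*, Compositio Math. **22** (1970).

[22] D. Yau, *Clapp-Puppe type Lusternik-Schnirelmann (co)category in a model category*, arXiv:math/0104267.
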